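\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isometries and modular forms in the spectral action]
{Isometries and modular forms in the spectral action of Bianchi IX gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Fathizadeh and Marcolli showed, through isospectrality of Dirac operators, that the Seeley-de Witt coefficients $\tilde a_{2n}$ of Bianchi IX gravitational instantons give rise to vector-valued and ordinary modular functions of weight 2. We give a short proof, for all $n$ and for both families of instantons. The modular group acts on the two-parametric family by isometries and the coefficients are local invariants, so that $\tilde a_{2n}$ transforms like the volume term. We then examine the two examples of these authors. The relation with cusp forms of weight 18 holds for all $n$, because the metric is a round sphere. The relation with modular forms of weight 14 holds for $n\le 2$ but is false for $n=3$, and we prove a corrected statement for all $n$.
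\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Fan, Fathizadeh and Marcolli \cite{FFM} that the spectral action of Bianchi IX gravitational instantons is modular, term by term. For the instanton with parameters $(p,q)$, the theorem says that every Seeley-de Witt coefficient, as a function of the complexified time $\tau=i\mu$, satisfies
\begin{equation}\label{MainEq}
\begin{aligned}
\tilde a_{2n}[p,q](\tau+1)&=\tilde a_{2n}[p,q+p+\tfrac12](\tau),\\
\tilde a_{2n}[p,q](-1/\tau)&=\tau^2\,\tilde a_{2n}[-q,p](\tau).
\end{aligned}
\end{equation}
For rational parameters this produces vector-valued modular functions of weight 2, and ordinary ones after summation over an orbit.

\smallskip

The instantons are the $SU(2)$-invariant self-dual Einstein metrics of Tod \cite{Tod} and Hitchin \cite{Hit1}, in the theta function form found by Babich and Korotkin \cite{BabKor}. The covariance of the underlying differential equations under M\"obius transformations is noted in \cite{BabKor}, and complex time is used in \cite{ManMar}. The proof of \eqref{MainEq} in \cite{FFM} starts from the explicit Dirac operator computed in \cite{FFM1}. It works out the transformation laws of the metric coefficients and their derivatives, matches the eigenspinors of different instantons, and passes to the heat kernels and their expansions. The journal version also argues by isospectrality, and we know of no other proof. Statement numbers below refer to the arXiv text of November 2015.

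\smallskip

Our proof needs no formula for the Dirac operator and no spectral theory. In Section \ref{LocalSec} we recall that $\tilde a_{2n}/\tilde a_0$ is a scalar curvature invariant. In Section \ref{InstantonsSec} we write the metric rationally in four translates of one function $Z$, which for rational parameters is Hecke's Eisenstein series of weight one \cite{Hec}. Related expressions, involving Jacobi elliptic functions, appear in the proof of Lemma 2 of \cite{BabKor}, and the role of $Z$ in Hitchin's solutions of Painlev\'e VI is studied in \cite{CKLW}. In Section \ref{ModularSec} a count of weights shows that the modular group acts by isometries, and the theorem follows.

\smallskip

Section \ref{FormsSec} treats the two orbits that are related in \cite{FFM} to classical modular forms. We prove the weight 18 statement \cite[Theorem 8.3]{FFM} in full. The weight 14 statement \cite[Theorem 8.2]{FFM} is false as stated: it holds for $\tilde a_0$, $\tilde a_2$, $\tilde a_4$ and fails for $\tilde a_6$. We prove this, together with a replacement valid for all $n$. The two metrics involved, the round sphere and an orbifold metric, are the cases $k=3$ and $k=6$ of Hitchin's family \cite{Hit2}, see also \cite{CGLP}. We derive the formulas for them that we need. The appendices are used only for the correction of the weight 14 statement.

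\section{Dirac operator, spectral action and local invariants}\label{LocalSec}

The expansion of the spectral action \cite{ChaCon} of a Riemannian spin 4-manifold is determined by the integrals of the heat densities $a_{2n}(\cdot,D^2)$, where $D$ is the Dirac operator. We use the following standard fact, see \cite[\S 4.8]{GilBook} or \cite[\S 4.1]{Vas}. For an operator $\nabla^*\nabla-E$, the density $a_{2n}$ is the trace of a universal linear combination of complete contractions of the Riemann tensor $\Rm$, the curvature $\Omega$ of $\nabla$, the endomorphism $E$, and their covariant derivatives. Each term has order $2n$, where $\Rm$, $\Omega$, $E$ count for two and each derivative for one.

For $D^2$ one has $E=-\scal/4$ and, up to a sign convention, $\Omega_{ab}=\frac14R_{abcd}\gamma^c\gamma^d$. Traces of products of gamma matrices are polynomials in Kronecker symbols. Hence
\[
I_n(g):=4\pi^2a_{2n}(\cdot,D^2)
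\]
is a universal combination of complete contractions of order $2n$ of the tensors $\nabla^k\Rm$ of the metric $g$, and $I_0=1$. Such an expression makes sense for any meromorphic, generically non-degenerate, symmetric 2-tensor $g$ on a complex 4-manifold. Being tensorial of order $2n$, it satisfies
\begin{equation}\label{NaturalEq}
I_n(\Phi^*g)=I_n(g)\circ\Phi,\qquad I_n(\lambda g)=\lambda^{-n}I_n(g)
\end{equation}
for local biholomorphisms $\Phi$ and constants $\lambda\ne0$.

\smallskip

From now on $(j,k,l)$ denotes a cyclic permutation of $(1,2,3)$. Let $\sigma_j$ be left-invariant forms on $SU(2)$ with $d\sigma_j=\sigma_k\wedge\sigma_l$, and consider
\begin{equation}\label{MetricEq}
g=F\Big(w_1w_2w_3\,d\mu^2+\sum_j\frac{w_kw_l}{w_j}\,\sigma_j^2\Big),
\end{equation}
where $F$ and the $w_j$ are positive functions of $\mu$. Computing in the coframe $(d\mu,\sigma_j)$, one sees that $I_n(g)$ is a universal rational expression in $F$, the $w_j$ and their derivatives. Since $\sigma_1\wedge\sigma_2\wedge\sigma_3$ has total mass $16\pi^2$, the integral of the heat density over $SU(2)$ is $\tilde a_{2n}\,d\mu$, where
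\begin{equation}\label{FactorEq}
\tilde a_{2n}=\tilde a_0\,I_n(g),\qquad \tilde a_0=4F^2w_1w_2w_3 .
\end{equation}
As in \cite{FFM}, the coefficient $\tilde a_{2n}$ is defined by the same rational expression when $F$ and the $w_j$ are non-zero meromorphic functions of $\tau=i\mu$ in the upper half-plane $\HH$. This amounts to reading \eqref{MetricEq} and \eqref{FactorEq} on $\HH\times SL_2(\C)$.

\begin{lemma}\label{IsometryLem}
Let $g=h_0\,d\mu^2+\sum h_j\sigma_j^2$ and $\bar g=\bar h_0\,d\mu^2+\sum\bar h_j\sigma_j^2$ be two such metrics. Suppose that an automorphism $M$ of $\HH$, a permutation $\nu$ and a constant $\lambda\neq0$ satisfy
\[
M^*(h_0\,d\mu^2)=\lambda\bar h_0\,d\mu^2,\qquad h_j\circ M=\lambda\bar h_{\nu(j)}\quad(j=1,2,3).
\]
Then $I_n(g)\circ M=\lambda^{-n}I_n(\bar g)$ for all $n$.
\end{lemma}

\begin{proof}
The forms $\mathrm{sgn}(\nu)\sigma_{\nu(j)}$ obey the same structure equations as the $\sigma_j$. They are therefore the pullbacks of the $\sigma_j$ by an automorphism $\alpha$ of the simply connected group $SL_2(\C)$. Thus $(M\times\alpha)^*g=\lambda\bar g$, and \eqref{NaturalEq} applies.
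\end{proof}

\section{Bianchi IX gravitational instantons}\label{InstantonsSec}

For $x=(p,q)\in\C^2$ put
\[
\vt[x](u,\tau)=\sum_{m\in\Z}e^{\pi i(m+p)^2\tau+2\pi i(m+p)(u+q)},
\]
and let $\ve_0=(0,0)$, $\ve_1=(0,\frac12)$, $\ve_2=(\frac12,\frac12)$, $\ve_3=(\frac12,0)$. Jacobi's theta functions are $\vt_1=-\vt[\ve_2]$, $\vt_2=\vt[\ve_3]$, $\vt_3=\vt[\ve_0]$ and $\vt_4=\vt[\ve_1]$. When the argument $u$ is omitted it is zero. The Weierstrass functions $\wp$, $\zeta$ refer to the lattice $\Z+\Z\tau$, and $e_1,e_2,e_3$ are the values of $\wp$ at $\frac12,\frac{1+\tau}2,\frac\tau2$. The classical identities used below are in \cite[Chapters XX, XXI]{WW}.

\subsection{The two-parametric family}

Set
\[
Z[x]=\partial_q\log\vt[x],\qquad Z_m=Z[x+\ve_m]\quad(m=0,1,2,3).
\]
The instanton $g[x]$ of \cite[Theorem 1]{BabKor} is the metric \eqref{MetricEq} with
\[
w_j=\frac{\phi_jZ_j}{2\pi},\qquad F=\frac{2}{\pi\Lambda Z_0^2},
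\]
where $\Lambda\ne0$ is a constant and
\begin{gather*}
\phi_1=-\pi i\,\vt_3\vt_4\frac{\vt[x+\ve_1]}{e^{\pi ip}\,\vt[x]},\qquad
\phi_2=\pi i\,\vt_2\vt_4\frac{\vt[x+\ve_2]}{e^{\pi ip}\,\vt[x]},\\
\phi_3=-\pi\,\vt_2\vt_3\frac{\vt[x+\ve_3]}{\vt[x]}.
\end{gather*}
These formulas define a metric exactly when $x\notin\frac12\Z^2$, which we always assume. Indeed, two terms in the series for $\vt[x]$ or $\partial_q\vt[x]$ can have the same frequency only if $2p\in\Z$, and one of the two series then vanishes identically if and only if $2q\in\Z$.

The following lemma removes the $\phi_j$, with their signs and phases, from the metric.

\begin{lemma}\label{RationalLem}
We have $\phi_k\phi_l/\phi_j=Z_0-Z_j$. Consequently, with $K=\pi^2\Lambda$ and $b_j=(Z_0-Z_j)Z_kZ_l/Z_j$,
\begin{equation}\label{ZMetricEq}
g[x]=\frac1{KZ_0^2}\Big(\frac{b_1b_2b_3}{4\pi^2}\,d\mu^2+\sum_jb_j\sigma_j^2\Big),\qquad
\tilde a_0[x]=\frac{2\,b_1b_2b_3}{\pi K^2Z_0^4}.
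\end{equation}
\end{lemma}

\begin{proof}
Put $(r,s)=x-\ve_2$ and $u=r\tau+s$, and let a prime denote $\partial_q=\partial_u$. The defining series gives
\begin{equation}\label{ShiftEq}
\vt[r+\alpha,s+\beta](0,\tau)=e^{\pi ir^2\tau+2\pi ir(s+\beta)}\,\vt[\alpha,\beta](u,\tau).
\end{equation}
As $e^{\pi ir}=-ie^{\pi ip}$, it follows that
\[
\phi_1=-\pi\vt_3\vt_4\frac{\vt_2(u)}{\vt_1(u)},\qquad
\phi_2=-\pi\vt_2\vt_4\frac{\vt_3(u)}{\vt_1(u)},\qquad
\phi_3=\pi\vt_2\vt_3\frac{\vt_4(u)}{\vt_1(u)}.
\]
These are the classical square roots of $\wp(u)-e_j$, with residues $-1,-1,1$ at $u=0$. From $\wp'^2=4\prod(\wp-e_j)$ and $\wp'\sim-2u^{-3}$ we get $2\phi_j\phi_j'=\wp'=-2\phi_1\phi_2\phi_3$. Hence
\[
\phi_k\phi_l/\phi_j=-\phi_j'/\phi_j=Z_0-Z_j,
\]
the last step by the definition of $\phi_j$. Thus $w_kw_l/w_j=b_j/2\pi$. The product of these three quantities is $w_1w_2w_3$, and \eqref{ZMetricEq} follows.
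\end{proof}

\subsection{The one-parametric family}

The Ricci-flat instanton $g[q_0]$ of \cite{BabKor} is given by
\begin{equation}\label{OneParamEq}
w_j\,d\mu=d\log\big((\mu+q_0)\,\vt_{j+1}^2\big),\qquad F=C(\mu+q_0)^2,
\end{equation}
where $C>0$ is fixed. We allow any $q_0\in\C$.

\section{Modular properties of $\tilde a_{2n}$ using isometries}\label{ModularSec}

A matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ acts on the row vectors $x\in\C^2/\Z^2$ from the right by
\[
x\cdot M=(x-\ve_2)M+\ve_2 .
\]
We first recall why $Z$ has weight one.

\begin{lemma}\label{WeightOneLem}
The function $Z[x]$ depends only on $x$ modulo $\Z^2$, and
\[
Z[x](M\tau)=(c\tau+d)\,Z[x\cdot M](\tau).
\]
\end{lemma}

\begin{proof}
Let $L=\partial_u\log\vt_1$. By \eqref{ShiftEq}, $Z[x](\tau)=2\pi ir+L(r\tau+s,\tau)$. Jacobi's identities for $\vt_1$ give
\begin{gather*}
L(u+1,\tau)=L(u,\tau+1)=L(u,\tau),\qquad L(u+\tau,\tau)=L(u,\tau)-2\pi i,\\
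L(u/\tau,-1/\tau)=\tau L(u,\tau)+2\pi iu .
\end{gather*}
The first line proves the periodicity and the case $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The second, with $u=s\tau-r$, gives $Z[x](-1/\tau)=\tau\big(2\pi is+L(s\tau-r,\tau)\big)$, which is the case $M=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. These two matrices generate $SL_2(\Z)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{MainThm}
For every $n\ge0$, the coefficient $\tilde a_{2n}[x]$ depends only on $x$ modulo $\Z^2$, and
\[
\tilde a_{2n}[x](M\tau)=(c\tau+d)^2\,\tilde a_{2n}[x\cdot M](\tau),\qquad M\in SL_2(\Z).
\]
In particular the identities \eqref{MainEq} hold.
\end{theorem}

\begin{proof}
The periodicity is clear from \eqref{ZMetricEq}. We have $(x+\ve_j)\cdot M=x\cdot M+\ve_jM$, and $\ve_jM\equiv\ve_{\nu(j)}$ modulo $\Z^2$ for a permutation $\nu$ of $\{1,2,3\}$. So Lemma \ref{WeightOneLem} gives
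\[
b_j[x](M\tau)=(c\tau+d)^2\,b_{\nu(j)}[x\cdot M](\tau).
\]
In this sense $Z_0$, $b_j$ and $d\mu$ have weights $1$, $2$ and $-2$. The terms $b_j/Z_0^2$ and $b_1b_2b_3\,d\mu^2/Z_0^2$ of the metric \eqref{ZMetricEq} then have weight zero, and Lemma \ref{IsometryLem} yields
\[
I_n(g[x])(M\tau)=I_n(g[x\cdot M])(\tau).
\]
By \eqref{ZMetricEq}, $\tilde a_0$ has weight $6-4=2$. By \eqref{FactorEq}, so does $\tilde a_{2n}$. For \eqref{MainEq}, take $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $M=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{proof}

\begin{corollary}\label{VectorCor}
Let $x$ be rational. Its orbit $\cO_x$ is finite, and for every $n$ the family $(\tilde a_{2n}[y])_{y\in\cO_x}$ is a vector-valued modular function of weight 2 for $PSL_2(\Z)$, meromorphic on $\HH$ and at infinity. The sum
\[
\tilde a_{2n}(\tau;\cO_x)=\sum_{y\in\cO_x}\tilde a_{2n}[y](\tau)
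\]
is an ordinary modular function of weight 2.
\end{corollary}

\begin{proof}
The action preserves the order of $x-\ve_2$ in $\mathbb{Q}^2/\Z^2$, so the orbit is finite. Theorem \ref{MainThm} is the transformation law for the permutation representation on $\C^{\cO_x}$, which preserves the sum of the components. The case $M=-1$ reads $\tilde a_{2n}[-y]=\tilde a_{2n}[y]$, so the vector lies in the subrepresentation of even functions, on which $PSL_2(\Z)$ acts. Finally, the theta series involved are convergent power series in $e^{2\pi i\tau/N}$ for some $N$. Any rational expression in them and their derivatives is meromorphic in this variable at $0$.
\end{proof}

For the one-parametric family the isometries are replaced by homotheties.

\begin{theorem}\label{OneParamThm}
For every $n\geq 0$, and with $q_0\neq0$ in the second identity,
\begin{align*}
\tilde a_{2n}[q_0](i\mu+1)&=\tilde a_{2n}[q_0-i](i\mu),\\
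\tilde a_{2n}[q_0](i/\mu)&=(-1)^{n+1}q_0^{4-2n}\mu^2\,\tilde a_{2n}[1/q_0](i\mu).
\end{align*}
\end{theorem}

\begin{proof}
The substitution $\mu\mapsto\mu-i$ multiplies $\vt_2$ by a constant and exchanges $\vt_3$ with $\vt_4$. In \eqref{OneParamEq} it therefore replaces $q_0$ by $q_0-i$ and exchanges $w_2$ with $w_3$. The first identity follows from \eqref{FactorEq} and Lemma \ref{IsometryLem}.

Since $\vt_{j+1}^2(i/\mu)=\mu\,\vt_{5-j}^2(i\mu)$, the substitution $\mu\mapsto1/\mu$ turns $(\mu+q_0)\vt_{j+1}^2$ into $q_0(\mu+1/q_0)\vt_{5-j}^2$. Hence
\[
w_j[q_0](i/\mu)=-\mu^2w_{4-j}[1/q_0](i\mu),\qquad F[q_0](i/\mu)=q_0^2\mu^{-2}F[1/q_0](i\mu).
\]
So $\tilde a_0$ acquires the factor $-q_0^4\mu^2$, and Lemma \ref{IsometryLem} applies with $\lambda=-q_0^2$.
\end{proof}

\section{Modular forms arising from two orbits}\label{FormsSec}

The examples in \cite{FFM} are the orbits $\cO_3$ of $(\frac16,\frac56)$ and $\cO_6$ of $(0,\frac13)$. They consist of the $8$ and the $24$ points $x$ for which $x-\ve_2$ has order $3$ and $6$ respectively. Each point of $\cO_6$ is uniquely of the form $x+\ve_j$ with $x\in\cO_3$ and $j\in\{1,2,3\}$.

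Let $G_m$ be the Eisenstein series of weight $m$, $\Delta$ the discriminant, and $J=Q^{-1}+744+\cdots$ the modular invariant, where $Q=e^{2\pi i\tau}$. Up to non-zero constants,
\[
J=\frac{G_4^3}{\Delta},\qquad \frac{dJ}{d\mu}=\frac{G_{14}}{\Delta},\qquad \frac{d(1/J)}{d\mu}=\frac{\Delta G_6}{G_4^4}.
\]

\subsection{Points of order three and cusp forms of weight 18}

For $x\in\cO_3$ put $z_j=-Z_j/Z_0$ and $H=-z_1z_2z_3$.

\begin{lemma}\label{CubicLem}
The $z_j$ are the three roots of $z^3-3z^2+H$. Each of them satisfies
\begin{equation}\label{ODEEq}
2\pi\frac{dz}{d\mu}=Z_0^2\,z(1+z)(z-2)(3-z).
\end{equation}
Moreover $JH(4-H)^3=6912(1+2H)^3$.
\end{lemma}

\begin{proof}
The function $Z_0$ is odd and periodic in $(r,s)$, and it differs from $\zeta(u)$ by a linear function of $(r,s)$. Since $2(r,s)\equiv-(r,s)$, the duplication formulas
\[
\zeta(2u)-2\zeta(u)=\frac{\wp''}{2\wp'},\qquad \wp(2u)+2\wp(u)=\Big(\frac{\wp''}{2\wp'}\Big)^2
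\]
give $\wp''/\wp'=-6Z_0$ and $\wp=3Z_0^2$. By Lemma \ref{RationalLem} and its proof, we also have $\wp''/\wp'=\sum(Z_j-Z_0)$ and $3\wp=\sum\phi_j^2=\sum(Z_0-Z_k)(Z_0-Z_l)$. Comparing, we find $\sum z_j=3$ and $\sum z_kz_l=0$, which is the first claim. With $z=z_j$, it implies
\begin{equation}\label{RootsEq}
\begin{gathered}
H=z^2(3-z),\qquad 4-H=\prod_m(1+z_m)=(1+z)(z-2)^2,\\
z_kz_l=z(z-3),\qquad (z-z_k)(z-z_l)=3z(z-2),\\
(z_k-z_l)^2=3(3-z)(1+z).
\end{gathered}
\end{equation}

For arbitrary $x$, Lemma \ref{RationalLem} gives
\[
Z_0''=-\wp'=2\prod_j(Z_0-Z_j),\qquad (Z_0-Z_j)'=(Z_0-Z_j)(Z_k+Z_l-Z_j-Z_0).
\]
Replacing $x$ by $x+\ve_j$ in the first identity gives $Z_j''=2(Z_j-Z_0)(Z_j-Z_k)(Z_j-Z_l)$. The heat equation $4\pi\partial_\mu\vt[x]=\vt[x]''$ gives $2\pi\partial_\mu Z=\frac12Z''+ZZ'$. Therefore, for $x\in\cO_3$,
\begin{align*}
2\pi\,\partial_\mu\log z&=\frac{Z_j''}{2Z_j}-\frac{Z_0''}{2Z_0}-(Z_0-Z_j)'\\
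&=Z_0^2(1+z)(z-2)\big(3-(z-2)-2\big),
\end{align*}
which is \eqref{ODEEq}.

Finally $\wp''=-6Z_0\wp'=12Z_0^4(4-H)$, so that $g_2=12\wp^2-2\wp''=12Z_0^4(1+2H)$. Also $e_k-e_l=\phi_l^2-\phi_k^2=Z_0^2(1+z_j)(z_k-z_l)$, so that $\prod(e_k-e_l)^2=27Z_0^{12}H(4-H)^3$. Now use $J=108\,g_2^3/\prod(e_k-e_l)^2$.
\end{proof}

This makes the summation over the orbit algebraic.

\begin{lemma}\label{SumLem}
For each integer $m\ge-2$, the sum $\sum_{x\in\cO_3}H^m\,dH$ is $dJ$ times a polynomial in $1/J$ of degree exactly $m+2$. For $m=0$ it equals $-110592\,d(1/J)$.
\end{lemma}

\begin{proof}
The eight functions $H$ are roots of
\[
\Psi(Y)=Y(Y-4)^3+\frac{6912}{J}(2Y+1)^3 .
\]
This quartic is irreducible over $\C(J)$, since it is linear in $1/J$ with coprime coefficients. The eight functions are meromorphic at infinity and are permuted by the modular group. So $\prod_x(Y-H)$ has coefficients in $\C(J)$, and must equal $\Psi^2$. Reading off coefficients,
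\[
\sum H=24-\frac{110592}J,\qquad \sum\frac1H=\frac J{54}-12,\qquad \prod H=\Big(\frac{6912}J\Big)^2 .
\]
As the coefficients of $\Psi$ are linear in $1/J$, Newton's identities show that $\sum H^m$ has degree exactly $m$ in $1/J$ for $m\geq1$. Differentiating these relations proves the lemma.
\end{proof}

\begin{theorem}\label{EighteenThm}
Let $c_n$ be the constant value of $I_n$ on the unit sphere $S^4$. For every $n\geq 0$,
\[
\tilde a_{2n}(\tau;\cO_3)=147456\,c_nK^{n-2}\,\frac{d(1/J)}{d\mu}.
\]
Thus $G_4^4\,\tilde a_{2n}(\tau;\cO_3)$ is a multiple of the cusp form $\Delta G_6$ of weight 18.
\end{theorem}

\begin{proof}
Put $f_j=(3-z_j)(1+z_j)$, so that $\sum f_j=6$ and $\prod f_j=H(4-H)$. By \eqref{RootsEq}, $b_j=Z_0^2f_j$. Then \eqref{ZMetricEq} and \eqref{ODEEq} give
\[
Kg[x]=\omega+\sum f_j\sigma_j^2,\qquad \tilde a_0[x]\,d\mu=-\frac{4}{3K^2}\,dH,
\]
where $\omega=dz_j^2/f_j$ for each $j$. Let $A:SL_2(\C)\to SO_3(\C)$ be the adjoint representation, written so that the $(k,l)$ entry of $A^{-1}dA$ is $\pm\sigma_j$. The matrix
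\[
X=6^{-1/2}A\,\mathrm{diag}(z_1-1,z_2-1,z_3-1)\,A^{-1}
\]
is symmetric with $\tr X=0$ and $\tr X^2=1$. So it lies on the complexified unit 4-sphere, whose metric pulls back to
\[
\tr(dX^2)=\tfrac16\sum dz_j^2+\tfrac13\sum(z_k-z_l)^2\sigma_j^2=Kg[x].
\]
By \eqref{NaturalEq}, $I_n(g[x])=c_nK^n$. Now sum over $\cO_3$ using Lemma \ref{SumLem}.
\end{proof}

\subsection{Points of order six and modular forms of weight 14}

Let $x\in\cO_3$. Passing from $x$ to $x+\ve_j$ exchanges $Z_0$ with $Z_j$, and $Z_k$ with $Z_l$. Put $z=z_j$ and $v=z_l-z_k$, so that
\[
v^2=3(3-z)(1+z),\qquad 9-v^2=3z(z-2).
\]
By \eqref{RootsEq}, the new values of $b_j,b_k,b_l$ are $Z[x]^2$ times $zv^2/3$, $3-v$, $3+v$. Using \eqref{ODEEq}, we find that, after relabelling the forms $\sigma_1,\sigma_2,\sigma_3$, the metric $Kg[x+\ve_j]$ is
\begin{equation}\label{SixMetricEq}
\hat g=\frac{9\,dz^2}{z^2(z-2)v^2}+\frac{v^2}{3z}\,\sigma_1^2+\frac{3-v}{z^2}\,\sigma_2^2+\frac{3+v}{z^2}\,\sigma_3^2,
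\end{equation}
and that
\begin{equation}\label{SixCoefEq}
\tilde a_{2n}[x+\ve_j]\,d\mu=12K^{n-2}I_n(\hat g)\,\frac{dz}{z^3}.
\end{equation}
This time the invariants are not constant. The two parts of the next lemma are proved in Appendices \ref{CurvatureApp} and \ref{PolynomialApp}.

\begin{lemma}\label{InvariantsLem}
Write $I_n=I_n(\hat g)$.

\textup{(a)} We have $I_1=-1$ and $I_2=\frac{11}{60}-\frac7{360}T_2$, and $I_3+\frac1{504}U$ is a linear combination of $1$, $T_2$ and $T_3$, where
\begin{align*}
T_2&=\tfrac23z^6-2z^5+\tfrac43z^4-\tfrac23z^3+6,\\
T_3&=\tfrac29z^9-z^8+\tfrac53z^7-\tfrac{10}3z^6+8z^5-7z^4-z^3+6,\\
U&=-\tfrac{28}3z^9+52z^8-\tfrac{740}9z^7+\tfrac{112}9z^6+\tfrac{140}3z^5-20z^4+4z^3 .
\end{align*}

\textup{(b)} Each $I_n$ is a polynomial in $z$ of degree at most $3n$.
\end{lemma}

\begin{theorem}\label{FourteenThm}
For every $n\geq 0$ there is a polynomial $P_n$ of degree at most $n$ such that
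\[
\tilde a_{2n}(\tau;\cO_6)=P_n(1/J)\,\frac{G_{14}}{\Delta}.
\]
Hence $G_4^{3n}\Delta\,\tilde a_{2n}(\tau;\cO_6)$ is a holomorphic modular form of weight $12n+14$. The polynomials $P_0,P_1,P_2$ are constant, but $P_3$ is not. Thus $\Delta\,\tilde a_{2n}(\tau;\cO_6)$ is a holomorphic modular form of weight 14 for $n\le2$, and has a pole at $e^{2\pi i/3}$ for $n=3$.
\end{theorem}

\begin{proof}
For a polynomial $f$, define $\langle f\rangle$ by $\sum_jf(z_j)z_j^{-3}dz_j=\langle f\rangle\,dH$. By \eqref{SixCoefEq},
\[
\tilde a_{2n}(\tau;\cO_6)\,d\mu=12K^{n-2}\sum_{x\in\cO_3}\langle I_n\rangle\,dH .
\]
Differentiating $\sum z_j^{-1}=0$, $\prod z_j=-H$ and $\sum z_j=3$ gives $\langle z^m\rangle$ for $m=1,2,3$. The cubic equation gives $\langle z^{m+3}\rangle=3\langle z^{m+2}\rangle-H\langle z^m\rangle$. We obtain
\[
\begin{array}{c|cccccccccc}
m&0&1&2&3&4&5&6&7&8&9\\ \hline
\langle z^m\rangle&3/H^{2}&0&1/H&0&0&-1&-3&-9&H-27&6H-81
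\end{array}
\]
and by induction $\langle z^m\rangle$ is a polynomial in $H$ of degree at most $(m-5)/3$ for $m\ge5$. By Lemma \ref{InvariantsLem}(b), $\langle I_n\rangle$ is therefore a linear combination of $H^{-2},\dots,H^{n-2}$. Lemma \ref{SumLem} now gives $P_n$, and shows that it is constant if and only if $\langle I_n\rangle$ is a multiple of $H^{-2}$.

The table gives
\[
\langle T_2\rangle=18H^{-2},\qquad \langle T_3\rangle=18H^{-2}+\tfrac13(H-12),\qquad \langle U\rangle=-4(H-2).
\]
By Lemma \ref{InvariantsLem}(a), the criterion is met for $n\le2$. For $n=3$ there are constants $\alpha,\beta$ with
\[
\langle I_3\rangle=\alpha H^{-2}+\beta(H-12)+\tfrac1{126}(H-2),
\]
and no value of $\beta$ makes the polynomial part vanish.
\end{proof}

As a check, our formulas give the leading terms $-294912\,Q/(\pi^3\Lambda^2)$ and $-4Q^{-1}/(3\pi^3\Lambda^2)$ for the sums of $\tilde a_0$ over $\cO_3$ and $\cO_6$. They give $1:-K:\frac{11}{60}K^2$ and $1:-K:\frac1{15}K^2$ for the ratios of the sums of $\tilde a_0,\tilde a_2,\tilde a_4$. These values agree with the closed formulas computed in \cite[\S 8.2]{FFM}.

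The passage to general $n$ in \cite{FFM} uses the second assertion of their Corollary 7.2, that all the $\tilde a_{2n}[y]$ have the same order at each point. This is the step that fails. On $\cO_6$ the quotient $\tilde a_4/\tilde a_0=K^2I_2$ is a polynomial of degree 6 in $z$, and some of the functions $z$ have a pole in $\HH$, because $\sum H$ has one.

\section{Conclusions}

The modularity of the spectral action of Bianchi IX gravitational instantons comes from a symmetry of the metrics themselves. The proofs in Section \ref{ModularSec} use only that $I_n$ is a curvature invariant of order $2n$, so they apply unchanged to other operators, such as the scalar Laplacian. Which modular function one obtains depends further on the curvature at complex times. On the orbit $\cO_3$ the curvature is constant, and all the coefficients are proportional. On the orbit $\cO_6$ it has poles, whose contributions cancel in the sum for $\tilde a_4$ and survive in the sum for $\tilde a_6$.

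\appendix

\section{Proof of Lemma \ref{InvariantsLem}(a)}\label{CurvatureApp}

By \cite[Theorem 1]{BabKor}, the metric $g[p,q]$ is Einstein and one half of its Weyl tensor vanishes when $q\in\mathbb{R}$ and $\Re p=\frac12$. These equations are analytic in $(p,q)$. So they hold for all parameters, and in particular for $\hat g$.

For $2<z<3$ and $v>0$, the metric \eqref{SixMetricEq} is Riemannian. Write it as $dt^2+\sum\ell_j^2\sigma_j^2$, and let a dot denote $d/dt$. From $\dot z^2=z^2(z-2)v^2/9$ and $v\,dv=3(1-z)\,dz$ we get
\[
\dot\ell_1^{\,2}=\frac{(z-2)(z^2+3)^2}{12z},\qquad
\dot\ell_2^{\,2}=\frac{(3+v)(6+3z-z^2-2v)^2}{12z^3},
\]
and $\dot\ell_3^{\,2}$ is obtained by changing the sign of $v$. The radial sectional curvatures $\kappa_j=-\ddot\ell_j/\ell_j=-d(\dot\ell_j^{\,2})/d(\ell_j^2)$ are then
\[
\kappa_1=\frac{2z^3-3z^2+3}6,\qquad \kappa_{2},\kappa_3=\frac{3-\kappa_1}2\pm\frac{v(z-3)}{12}.
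\]
Their sum is 3, so $\mathrm{Ric}=3\hat g$ and $\scal=12$.

Let $W$ be the non-zero half of the Weyl operator. The isometries changing the signs of two of the $\sigma_j$ force $W$ to be diagonal in the basis $\ell_j\,dt\wedge\sigma_j\pm\ell_k\ell_l\,\sigma_k\wedge\sigma_l$. Its eigenvalues satisfy $\kappa_j=1+W_j/2$, so
\[
W_1=\tfrac23z^3-z^2-1,\qquad W_2,W_3=-\tfrac12W_1\pm\tfrac16v(z-3).
\]
Expanding gives $\tr W^2=T_2$ and $\tr W^3=T_3$. In particular $|\Rm|^2=24+4T_2$. Any complete contraction of at most three copies of $\Rm$ is an invariant polynomial of degree at most three in the traceless symmetric matrix $W$. It therefore lies in the span $V$ of $1,T_2,T_3$. Since the volume form is proportional to $z^{-3}dz$, we also have
\[
\nabla^a\nabla_aT_2=z^3\frac d{dz}\Big(\frac{(z-2)(3-z)(1+z)}{3z}\,\frac{dT_2}{dz}\Big)=U .
\]

We now use Gilkey's formulas for $a_2,a_4,a_6$, see \cite{Gil}, \cite[Theorem 4.8.16]{GilBook} or \cite[\S 4.1]{Vas}. For constant scalar curvature the first two give
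\[
I_1=-\frac{\scal}{12},\qquad I_2=\frac{5\,\scal^2-8|\mathrm{Ric}|^2-7|\Rm|^2}{1440},
\]
which are the stated values. The terms of $(4\pi)^2a_6$ without covariant derivatives lie in $V$. The other terms are of three kinds.
\begin{enumerate}
\item Terms containing a derivative of $\mathrm{Ric}$, $\scal$ or $E$, or the divergence $\Omega_{ab;b}$. They vanish for an Einstein metric.
\item Multiples of $R_{abcd}R_{abcd;ee}$ and $\tr(\Omega_{ab}\Omega_{ab;ee})$. They lie in $V$, because for an Einstein metric the Bianchi identities make $\nabla^e\nabla_e\Rm$ quadratic in $\Rm$.
\item The term $\tr\big(\frac9{7!}R_{abcd;e}R_{abcd;e}+\frac1{45}\Omega_{ab;e}\Omega_{ab;e}\big)$.
\end{enumerate}
Here $\tr1=4$ and $\tr(\Omega_{ab;e}\Omega_{ab;e})=-\frac12|\nabla\Rm|^2$. Thus, modulo $V$,
\[
I_3\equiv\Big(\frac1{560}-\frac1{360}\Big)|\nabla\Rm|^2=-\frac{|\nabla\Rm|^2}{1008}.
\]
By (2), $|\nabla\Rm|^2\equiv\frac12\nabla^a\nabla_a|\Rm|^2=2U$ modulo $V$. Hence $I_3\equiv-U/504$. \qed

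\section{Proof of Lemma \ref{InvariantsLem}(b)}\label{PolynomialApp}

The invariant $I_n$ is rational in $(z,v)$. It is even in $v$, since $v\mapsto-v$ only exchanges the coefficients of $\sigma_2^2$ and $\sigma_3^2$. So it is a rational function of $z$, and by \eqref{SixMetricEq} its poles lie in $\{0,\infty,-1,2,3\}$.

\smallskip

In the orthonormal coframe $(dt,\ell_j\sigma_j)$, the invariant $I_n$ is a polynomial in the structure functions $\dot\ell_j/\ell_j$ and $\ell_j/(\ell_k\ell_l)$ and their $t$-derivatives. It is homogeneous of degree $2n$ if each structure function and each derivative has degree one. All these functions have Puiseux expansions in $z$. At $(z,v)=(0,3)$, the functions $\ell_1,\ell_2,\ell_3,\dot z$ have the orders of $z^{-1/2},z^{-1/2},z^{-1},z$. So the structure functions and their $t$-derivatives are bounded, and $z=0$ is not a pole. At infinity the orders are those of $z^{1/2},z^{-1/2},z^{-1/2},z^{5/2}$. Each structure function and each derivative then contributes at most $z^{3/2}$, and $I_n=O(z^{3n})$.

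\smallskip

The three remaining points are bolts in the sense of \cite{GibHaw}, and the usual change of coordinates removes them. Near each of them there is a local coordinate $\rho$ in which
\begin{equation}\label{BoltEq}
\hat g=B_0\Big(d\rho^2+\frac{4\rho^2}{m^2}\sigma_j^2\Big)+B_1(\sigma_k^2+\sigma_l^2)+B_2\,\rho^m(\sigma_k^2-\sigma_l^2)+B_3\,\rho^4\sigma_j^2,
\end{equation}
with $B_0,\dots,B_3$ holomorphic in $\rho^2$ and $B_0B_1\ne0$ at $\rho=0$.
\begin{itemize}
\item At $z=-1$ and $z=3$ take $\rho=v$, $j=1$, $m=1$. Then $1/B_0=z^2(z-2)(z-1)^2$, and $\ell_1^2/(B_0\rho^2)=z(z-2)(z-1)^2/3$ equals $4$ at both points.
\item At $(z,v)=(2,3)$ take $\rho^2=z-2$, $j=2$, $m=4$. Then $B_0=36/(zv)^2$ tends to $1$, and $\ell_2^2/\rho^2=3/(z(3+v))$ tends to $1/4$. The function $z^2(\ell_1^2-\ell_3^2)=zv^2/3-3-v$ vanishes at $z=2$ together with its derivative.
\end{itemize}
In Euler angles, $\sigma_j=d\psi+\beta$ and $\sigma_k\pm i\sigma_l=e^{\pm i\psi}\chi_\pm$, where $\beta,\chi_\pm$ are 1-forms in the other two angles. Put $\xi_\pm=\rho\,e^{\pm2i\psi/m}$ and $\eta_\pm=d\xi_\pm\pm\frac{2i}m\xi_\pm\beta$. Then $\rho^2=\xi_+\xi_-$, and \eqref{BoltEq} becomes
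\[
B_0\,\eta_+\eta_-+B_1\,\chi_+\chi_-+\frac{B_2}2\big(\xi_+^m\chi_+^2+\xi_-^m\chi_-^2\big)-\frac{m^2B_3}{16}\big(\xi_-\eta_+-\xi_+\eta_-\big)^2 .
\]
This is holomorphic and non-degenerate at $\xi_+=\xi_-=0$, so $I_n$ stays bounded as $\rho\to0$. Hence $I_n$ has no finite pole, and it is a polynomial of degree at most $3n$. \qed

\end{document}
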